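\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

\title{The dimension of the space of CR mappings between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the set of CR mappings between spheres grows with the
target dimension. For all $N\ge n\ge 2$, the rational mappings from $S^{2n-1}$ to
$S^{2N-1}$ form a set of dimension $N^{2+1/(n-1)}$, up to a factor lying between two
absolute constants. For fixed $n$, the number of moduli for spherical equivalence
has the same order of growth. Nothing is assumed about the degree or the degeneracy
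of the mappings. The lower bound comes from deforming the homogeneous mappings.
The upper bound holds for mappings from any real-analytic strongly pseudoconvex
hypersurface. Its proof uses generic initial ideals and the positivity of the
Hermitian form on the target.
\end{abstract}

\maketitle

\section{Introduction}

CR complexity theory studies how the supply of mappings between spheres increases
with the dimension of the target. Degree estimates and gap theorems concern these
mappings one at a time. This paper considers all of them at once, and counts the
parameters on which they depend.

For $n\ge 2$, let $P(n,N)$ be the set of rational mappings from the unit sphere in
$\C^n$ to the unit sphere in $\C^N$. D'Angelo and Lebl showed in \cite{DL1} that the
gaps in target dimension stop once $N$ is large. In \cite{DL2} they treated the
dimension of a family as a basic measure of complexity, and they found families of
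arbitrarily large dimension. For fixed $n$, the earlier results known to us place
the real dimension of $P(n,N)$ between constant multiples of $N^2$ and $N^{2n+1}$.
We review them in Section 2. Our main result gives the true order of growth. For all
$N\ge n\ge 2$,
\begin{equation}\label{main}
 \frac{1}{30}\,N^{2+\frac{1}{n-1}} \ \le\ \dim P(n,N)\ \le\ 8\,N^{2+\frac{1}{n-1}} .
\end{equation}
The automorphism groups of the two balls account for only $O(N^2)$ parameters. Hence,
for fixed $n$, the number of moduli for spherical equivalence grows at the same rate.

Theorem 1 in Section 3 supplies the lower bound. There we add zero components to a
homogeneous mapping and apply the implicit function theorem. The point is to take
the degree to be of order $N^{1/(n-1)}$.

The main work is the upper bound, Theorem 2 in Section 5. It is a local statement,
and the domain may be any real-analytic strongly pseudoconvex hypersurface. It thus
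extends to every codimension, with the best possible exponent, the classical bound
on the dimension of the automorphism group of such a hypersurface \cite{CM}.
Corollary 2 collects the consequences for spheres. In Section 6 we take $n=2$ and
obtain the bounds $\frac{4}{27}N^3$ and $N^3$.

The proof does not go through a degree estimate. Nor can it rely on the linearized
equation alone, because that equation has an infinite-dimensional space of solutions
at a degenerate mapping, and the large families of Theorem 1 consist of degenerate
mappings. Instead we use the fact that the osculating spaces have constant dimension
near a generic member of a family. Because the form on the target is definite, this
fact imposes extra differential equations on the tangent vectors to the family. The
leading parts of these vectors then solve a system of equations on the Heisenberg
group. In Section 4 we count the solutions of that system.

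We do not find the best constants in \eqref{main}, and we prove nothing here about the
best degree estimate.

\section{Families of CR Mappings}

Write $S^{2n-1}$ for the unit sphere in $\C^n$, and assume throughout that $n\ge2$.
By a theorem of Forstneri\v c \cite{F}, every smooth CR mapping between spheres is
rational. It is holomorphic near the closed ball \cite{CS}. Thus each element of
$P(n,N)$ can be written uniquely as $p/q$ in lowest terms with $q(0)=1$, and $q$ has no
zero on the closed ball. Its degree is the maximum of the degrees of $p$ and $q$. Two
mappings are {\it spherically equivalent} if they differ by automorphisms of the
domain and target balls.

The coefficients of the pairs $(p,q)$ of degree $d$ form a semialgebraic set
$P_d(n,N)$. By 3) below, only finitely many of these sets are nonempty. We define
$$ \dim P(n,N)=\max_d\ \dim_{\R} P_d(n,N). $$
See \cite{BCR} for the standard facts about semialgebraic sets that we use.

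Here is the earlier work closest to \eqref{main}.

1) \cite{A}, \cite{Fa1}, \cite{Fa2}. For $n\le N\le 2n-2$ the nonconstant elements of
$P(n,N)$ form one spherical equivalence class. In particular $\dim P(n,n)=n^2+2n$. In
$P(2,3)$ they form four classes.

2) \cite{D1}, \cite{DL1}. For $N\ge 2n$ there are one-parameter families of
inequivalent mappings. Every $N\ge n^2-2n+2$ is the minimal target dimension of some
monomial mapping. Monomial mappings, however, depend on at most $2N$ real parameters.

3) \cite{M}, \cite{DL2}. The degree of an element of $P(n,N)$ is at most
$\frac{N(N-1)}{2(2n-3)}$. See \cite{HSY} for the sharp bound in $P(2,4)$. Counting
coefficients gives $\dim P(n,N)=O(N^{2n+1})$ for fixed $n$.

4) \cite{DL2}. Every small jet of order $d-1$ is the jet of a polynomial mapping of
degree $d$ between spheres. The resulting convex families have dimension of order
$N^2$.

5) \cite{R}. An {\it infinitesimal deformation} of $f$ is a holomorphic mapping $h$ with
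${\rm Re}\,\langle h,f\rangle=0$ on the sphere. If $f$ is holomorphically nondegenerate
and of degree $d$, then the space of such $h$ has dimension at most that for the
homogeneous mapping of degree $d$. If $f$ is holomorphically degenerate, then this space
is infinite-dimensional.

6) \cite{MZ}. Germs of smooth CR mappings from a minimal real-analytic CR manifold
into a given sphere are determined by their jets of some finite order.

\medskip

We now say what we mean by a family. Let $M$ be a connected real-analytic hypersurface
in $\C^n$. A {\it family with $D$ parameters} is a real-analytic mapping
$$ F:U\times M\to S^{2N-1}, $$
where $U$ is a nonempty open subset of $\R^D$, with two properties. For each $t\in U$,
the mapping $F(t,\cdot)$ is CR. For each $t\in U$, the $D$ mappings
$\frac{\partial F}{\partial t_j}(t,\cdot)$ from $M$ to $\C^N$ are linearly independent
over $\R$.

\begin{lem}\label{family}
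There is a family of CR mappings from $S^{2n-1}$ to $S^{2N-1}$ with $\dim P(n,N)$
parameters.
\end{lem}

\begin{proof}
Some $P_d(n,N)$ contains a real-analytic submanifold of dimension $\dim P(n,N)$. Let $U$
be a coordinate patch on it. A tangent vector at $(p,q)$ is a pair $(\dot p,\dot q)$ of
degree at most $d$ with $\dot q(0)=0$. The corresponding derivative of $p/q$ is
$(\dot p q-p\dot q)/q^2$. Suppose that it vanishes on the sphere. Then $\dot pq=p\dot q$.
Since $p/q$ is in lowest terms, there is a polynomial $r$ with $\dot q=rq$ and
$\dot p=rp$. Comparing degrees shows that $r$ is constant, and $r=\dot q(0)=0$. Hence the
derivatives are independent.
\end{proof}

\section{The Homogeneous Mappings}

Let $H_d$ be the mapping whose components are $\sqrt{d!/\alpha!}\,z^\alpha$ for
$|\alpha|=d$. Then $\|H_d(z)\|^2=\|z\|^{2d}$. In this section we put
$$ s=\binom{d+n-1}{n-1},\qquad \sigma=\binom{d+n}{n}. $$
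Thus $H_d$ has $s$ components, and $\sigma$ is the dimension of the space of polynomials
of degree at most $d$. The proof below uses D'Angelo's device of homogenizing by powers
of $\|z\|^2$; see \cite{D2}.

\begin{thm}\label{lower}
Suppose $d\ge0$ and $s\le N$. Near $H_d\oplus 0$, the polynomial mappings of degree at most
$d$ in $P(n,N)$ form a real-analytic manifold of dimension
\begin{equation}\label{count}
 2(N-s)\sigma+s^2 .
\end{equation}
\end{thm}

\begin{proof}
The real-valued polynomials of degree at most $d$ in $z$ and at most $d$ in $\overline z$
form a real vector space of dimension $\sigma^2$. Those that vanish on the sphere are the
products of $1-\|z\|^2$ with such polynomials for $d-1$. They form a subspace of
dimension $(\sigma-s)^2$. Hence the space $V$ of restrictions to the sphere has dimension
$2s\sigma-s^2$.

The polynomial mappings $f:\C^n\to\C^N$ of degree at most $d$ form a real vector space of
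dimension $2N\sigma$. Consider the mapping $f\mapsto\|f\|^2-1$ from this space to $V$. Its
derivative at $H_d\oplus0$ sends $h$ to $2\,{\rm Re}\,\langle h,H_d\oplus 0\rangle$. The image
therefore contains ${\rm Re}(c\,z^\gamma\overline z^\alpha)$ whenever $c\in\C$, $|\gamma|\le d$,
and $|\alpha|=d$.

The space $V$ is spanned by the functions ${\rm Re}(c\,z^\gamma\overline z^\beta)$ with
$|\gamma|\le|\beta|\le d$. On the sphere we may multiply such a function by
$\|z\|^{2(d-|\beta|)}$ without changing it. The result lies in the image. Thus the
derivative is surjective, and the implicit function theorem gives a manifold of
dimension $2N\sigma-(2s\sigma-s^2)$.
\end{proof}

\begin{cor}\label{lowercor}
For $N\ge n\ge2$, the polynomial mappings in $P(n,N)$ form a set of dimension at least
$\frac1{30}N^{2+1/(n-1)}$.
\end{cor}

\begin{proof}
Write the dimension as $\Delta N^2$, and put $m=n-1$. Let $d\ge 0$ be the largest integer for
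which $s\le N/2$. Then
$$ \sigma=\frac{d+1}{n}\binom{d+1+m}{m}>\frac{(d+1)N}{2n}. $$
By Theorem \ref{lower} we have $\Delta N^2\ge N\sigma$, and hence $\Delta\ge (d+1)/(2n)$.

We also have $\Delta\ge 3/4$. To see why, note that for $j\ge1$ the monomial mapping with
components
$$ z_n^j \quad\text{and}\quad z_iz_n^r\quad (1\le i\le m,\ \ 0\le r<j) $$
lies in $P(n,N')$, where $N'=1+jm$. Take $j$ as large as possible with $N'\le N$. Then
$N'\ge N/2$. The components are linearly independent. Composing with the linear isometries
from $\C^{N'}$ to $\C^N$ therefore gives a manifold of mappings of dimension
$N^2-(N-N')^2\ge \frac34N^2$.

Finally $N/2<\binom{d+1+m}{m}\le \big(e(d+1+m)/m\big)^m$, and $n\le 2m$. Therefore
$$ N^{1/m}\le 2e\Big(1+\frac{2(d+1)}{n}\Big)\le 2e\Big(\frac43\Delta+4\Delta\Big)<30\Delta . \qedhere$$
\end{proof}

\noindent
{\bf Remark}. On a complex hyperplane, the components of a polynomial mapping of degree at
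most $d$ span a space of dimension at most $s$. When $N>s$, the mappings in Theorem
\ref{lower} are therefore nowhere finitely nondegenerate. By \cite{R} they are
holomorphically degenerate, and the bound in 5) does not apply to them.

\section{Counting Monomials}

This section is purely algebraic. Put $m=n-1$. Let $\epsilon_1,\dots,\epsilon_m$ be the
standard basis of $\Z^m$, and for $a\in\Z^m$ write $a_*=(a_1,\dots,a_{m-1})$. We order $\Z^m$
and $\Z^{m-1}$ lexicographically, comparing the last coordinates first. The
{\it leading exponent} of a nonzero polynomial in $m$ variables is the largest exponent
that occurs in it.

Let $I$ be a homogeneous ideal in $\C[\xi_1,\dots,\xi_m]$ of finite codimension $s\ge1$. Let
$\Sigma$ be the set of exponents that are not leading exponents of elements of $I$. Then
$\Sigma$ has $s$ elements. If we lower a positive coordinate of an element of $\Sigma$, then
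we stay in $\Sigma$.

We use two classical facts. The first is Galligo's theorem that generic initial ideals are
Borel-fixed; see \cite[Section 15.9]{E}. It implies that, after a generic linear change of
the variables $\xi$,
\begin{equation}\label{borel}
 a\in\Sigma \ \text{ and }\ a_m>0\quad\Longrightarrow\quad a-\epsilon_m+\epsilon_j\in\Sigma
 \ \text{ for all } j .
\end{equation}
We assume \eqref{borel} for the rest of this section. Generic initial ideals were applied to
CR mappings, in a different way, in \cite{GLV}. The second fact is the inequality of Loomis
and Whitney \cite{LW}. If $A\subset\Z^m$ is finite and nonempty, and exactly $n_j$ lines
parallel to $\epsilon_j$ meet $A$, then $n_1\cdots n_m\ge|A|^{m-1}$.

For $a\in\Sigma$ let $\delta(a)$ be the largest integer $r$ with $a+r\epsilon_m\in\Sigma$. Put
$$ \sigma=\sum_{a\in\Sigma}\big(\delta(a)+1\big). $$
When $I$ consists of the polynomials vanishing to order $d+1$, the numbers $s$ and $\sigma$ are
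those of Section 3.

\begin{lem}\label{sigma}
We have $\sigma\le s+s^{1+1/m}$.
\end{lem}

\begin{proof}
Let $\Sigma_r$ be the set of $a\in\Sigma$ with $\delta(a)\ge r$, and let $u_r$ be its number of
elements. Then $u_0=s$ and $\sigma=\sum_{r\ge0}u_r$.

Suppose $r\ge1$ and $u_r>0$. The set $\Sigma_{r-1}$ contains $\Sigma_r$. By \eqref{borel} it also
contains $\Sigma_r+\epsilon_j$ for each $j$. Each line parallel to $\epsilon_j$ that meets $\Sigma_r$
therefore contains a point of $\Sigma_{r-1}\setminus\Sigma_r$. By the Loomis--Whitney inequality,
$$ u_{r-1}-u_r\ \ge\ u_r^{1-1/m}\ \ge\ s^{-1/m}u_r . $$
Summing over $r\ge 1$ gives $\sum_{r\ge1}u_r\le s^{1+1/m}$.
\end{proof}

We now introduce the system of equations. Consider polynomials in $z=(z_1,\dots,z_m)$,
$\chi=(\chi_1,\dots,\chi_m)$, and one more variable $w$. The monomial $z^a\chi^bw^c$ has
{\it bidegree} $(|a|+c,\,|b|+c)$. The vector fields
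$$ X_j=\frac{\partial}{\partial z_j}+\chi_j\frac{\partial}{\partial w} $$
commute, so $R(X)$ makes sense for $R\in I$. Fix also a subspace $G$ of $\C[\chi]$ of dimension
$s$. We consider three conditions on a polynomial $\psi(z,w,\chi)$.

\medskip

(A) The coefficient in $\psi$ of each monomial $z^aw^c$ lies in $G$.

(B) $R(X)\psi=0$ for all $R\in I$.

(C) $R(X)\partial_\chi^\alpha\psi=0$ whenever $R\in I$ is homogeneous and $|\alpha|>\deg R$.

\medskip

Among the polynomials all of whose terms have bidegree $(k,l)$, let $\cA_{k,l}$ be the space of
those satisfying (A), (B), and (C). Let $\cB_{k,l}$ be the space of those that satisfy (B) and
do not depend on $\chi$. We first treat one equation in the case $m=1$.

\begin{lem}\label{onevar}
Let $z,\chi,w$ be single variables, and put $X=\partial_z+\chi\partial_w$. Let $a,b\ge0$, and let
$$ \varphi=\sum_{i=c_0}^{c}\lambda_i\,z^{a+c-i}\chi^{b+c-i}w^i,\qquad \lambda_{c_0}\lambda_c\ne0 . $$
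If $X^\ell\varphi=0$, then $a+c_0<\ell$.
\end{lem}

\begin{proof}
Write $\pi(u)=\sum\lambda_iu^i=\sum\mu_i(u-1)^i$, and put $\tau=w-z\chi$. Then
$$ \varphi=\sum_{i=0}^c\mu_i\,z^{a+c-i}\chi^{b+c-i}\tau^i . $$
In the variables $z,\chi,\tau$ we have $X=\partial_z$. Let $c_1$ be the order of vanishing of $\pi$ at
$1$. Since $\mu_{c_1}\ne0$, the hypothesis gives $a+c-c_1<\ell$. The polynomial $\pi$ has degree
$c$ and vanishes to order $c_0$ at $0$. Hence $c_0\le c-c_1$.
\end{proof}

For general $m$ we reduce to Lemma \ref{onevar}. Give the monomial $z^a\chi^bw^c$ the {\it grade}
$$ (a-b,\ a_*)\in\Z^m\times\Z^{m-1}. $$
We compare grades by their first entries, and by their second entries in case of a tie. Let
$\psi\ne0$ have bidegree $(k,l)$, and let $\psi^\flat$ be the sum of its terms of lowest grade. The
term of $\psi^\flat$ with the highest power of $w$ is a multiple of some monomial $z^a\chi^bw^c$. We
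call it the {\it principal monomial} of $\psi$. We can then write
\begin{equation}\label{flat}
 \psi^\flat=z_*^{a_*}\chi_*^{b_*}\,\varphi(z_m,\chi_m,w),\qquad
 \varphi=\sum_{i=c_0}^{c}\lambda_i\,z_m^{a_m+c-i}\chi_m^{b_m+c-i}w^i,
\end{equation}
with $\lambda_{c_0}\lambda_c\ne0$. The principal monomial is the first one occurring in $\psi$ for a
fixed total order on the monomials of bidegree $(k,l)$. Hence the dimension of a space of such
polynomials equals the number of principal monomials of its nonzero elements.

\begin{lem}\label{principal}
Suppose that $\psi\ne0$ has bidegree $(k,l)$ and satisfies {\rm (B)}. Use the notation
\eqref{flat}. Then $a\in\Sigma$ and $c_0\le\delta(a)$. If $\psi\in\cA_{k,l}$ and $l\ge k$, then $b$ is
the leading exponent of an element of $G$, and $c\le2\delta(a)+1$. Consequently
\begin{equation}\label{sums}
 \sum_{l\ge k}\dim\cA_{k,l}\le 2s\sigma,\qquad \sum_{k,l}\dim\cB_{k,l}\le\sigma ,
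\end{equation}
where the sums are over pairs $(k,l)$.
\end{lem}

\begin{proof}
The operators $\partial/\partial\chi_j$ and $X_m$ are homogeneous for the grading. For $j<m$, the two
terms of $X_j$ have grades $(-\epsilon_j,-\epsilon_j)$ and $(-\epsilon_j,0)$. The lower one is
$\partial/\partial z_j$. If $R$ has leading exponent $\gamma$, then the part of $R(X)$ of lowest grade is
therefore a nonzero multiple of $\partial_{z_*}^{\gamma_*}X_m^{\gamma_m}$. It follows that
\begin{equation}\label{degen}
 R(X)\partial_\chi^\alpha\psi=0\quad\Longrightarrow\quad
 \partial_{z_*}^{\gamma_*}X_m^{\gamma_m}\partial_\chi^\alpha\psi^\flat=0 .
\end{equation}

Let $\ell\ge 0$ be the least integer with $(a_*,\ell)\notin\Sigma$. Choose a homogeneous $R\in I$ with
leading exponent $(a_*,\ell)$. By (B) and \eqref{degen} with $\alpha=0$, we have $X_m^\ell\varphi=0$.
Lemma \ref{onevar} gives $a_m+c_0<\ell$. Hence $a\in\Sigma$, and
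$$ \ell=a_m+\delta(a)+1,\qquad c_0\le\delta(a),\qquad \deg R=|a|+\delta(a)+1 . $$

Now suppose $\psi\in\cA_{k,l}$ and $l\ge k$, so that $|b|\ge|a|$. A monomial $z^a\chi^{b'}w^c$ with
$b'>b$ has lower grade than $z^a\chi^bw^c$, and so it does not occur in $\psi$. Thus $b$ is the leading
exponent of the coefficient of $z^aw^c$. By (A) this coefficient lies in $G$.

To bound $c$, put $\alpha=(b_*,\,b_m+c-c_0)$. There are two cases. If $|\alpha|\le\deg R$, then
$$ |b|+c-c_0\le|a|+\delta(a)+1, $$
and hence $c\le c_0+\delta(a)+1\le2\delta(a)+1$. If $|\alpha|>\deg R$, then (C) applies. Note that
$\partial_\chi^\alpha\psi^\flat$ is a nonzero multiple of $z_*^{a_*}z_m^{a_m+c-c_0}w^{c_0}$. By
\eqref{degen},
$$ X_m^\ell\big(z_m^{a_m+c-c_0}w^{c_0}\big)=0 . $$
Lemma \ref{onevar} now gives $a_m+c<\ell$, that is, $c\le\delta(a)$.

It remains to count. The elements of $G$ have $s$ leading exponents. For each $a\in\Sigma$ there are
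thus at most $s$ choices of $b$ and $2\delta(a)+2$ choices of $c$. The first inequality in
\eqref{sums} follows. For $\psi\in\cB_{k,l}$ we have $b=0$ and $c=c_0\le\delta(a)$, which gives the
second.
\end{proof}

\section{Theorem 2 and Corollary 2}

We come to the upper bound. The hypersurface below need not be compact.

\begin{thm}\label{upper}
Let $M$ be a connected, real-analytic, strongly pseudoconvex hypersurface in $\C^n$, where $n\ge2$.
Every family of CR mappings from $M$ to $S^{2N-1}$ has at most $8N^{2+1/(n-1)}$ parameters.
\end{thm}

The proof takes four steps. We choose a generic point, we obtain differential equations for the
tangent vectors to the family, we pass to leading parts, and we count. Taking leading parts in order
to reduce to the Heisenberg group is an idea of Chern and Moser \cite{CM}. Let $F$ be a family with
$D$ parameters. We write $u\cdot v=\sum u_jv_j$, so that $\langle u,v\rangle=u\cdot\overline v$.

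\medskip
\noindent
{\bf Step 1. A generic point.}
For $t\in U$ and $x\in M$, let $E_j(t,x)$ be the subspace of $\C^N$ spanned by the values at $x$ of
$F(t,\cdot)$ and of its derivatives of order at most $j$ along vector fields of type $(1,0)$ tangent to
$M$. These are the osculating spaces used in \cite{L} and \cite{EHZ}.

Each $\dim E_j$ is lower semicontinuous, and hence locally constant on a dense open set. Choose
$(t_0,x_0)$ near which $\dim E_0,\dots,\dim E_N$ are all constant. Since $\dim E_0=1$, we have
$E_j=E_{j+1}$ near $(t_0,x_0)$ for some $j<N$. Differentiating shows that all later spaces equal
$E_j$ there as well. Denote this largest space by $E$ and its dimension by $s$. Then $1\le s\le N$, and
all the $E_j$ are real-analytic vector bundles near $(t_0,x_0)$.

Put $f=F(t_0,\cdot)$. Let $T$ be the real span of the mappings
$\frac{\partial F}{\partial t_j}(t_0,\cdot)$, so that $\dim_\R T=D$. Each $h\in T$ is a real-analytic CR
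mapping, and differentiating $\|F\|^2=1$ gives
\begin{equation}\label{linear}
 h\cdot\overline f+f\cdot\overline h=0 .
\end{equation}
Since $M$ is connected, a nonzero element of $T$ has a nonzero Taylor series at $x_0$.

Take normal coordinates $(z,w)\in\C^m\times\C$ centered at $x_0$; see \cite[Section 4.2]{BER}. Thus $M$ is
given by $w=Q(z,\overline z,\overline w)$, where $Q$ is holomorphic and
$$ Q(z,0,\overline w)=Q(0,\overline z,\overline w)=\overline w . $$
The vector fields $L_j=\partial_{z_j}+Q_{z_j}\partial_w$ commute, and they span the vector fields of
type $(1,0)$ tangent to $M$. The Levi matrix $Q_{z_j\overline z_k}(0)$ is invertible, so we may replace
$\overline z$ by the variables
$$ \chi_j=\sum_kQ_{z_j\overline z_k}(0)\,\overline z_k . $$
We eliminate $\overline w$ by using the equation of $M$. Real-analytic functions on $M$ then become power
series in $(z,w,\chi)$. The CR functions are those that do not depend on $\chi$. The operators
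$\partial/\partial\chi_j$ and the $\overline L_j$ are constant linear combinations of one another, and
\begin{equation}\label{Lj}
 L_j=\frac{\partial}{\partial z_j}+A_j(z,w,\chi)\frac{\partial}{\partial w},\qquad
 A_j(0,0,\chi)=\chi_j+O(|\chi|^2).
\end{equation}
Since $\overline w=w$ when $\chi=0$, complex conjugation interchanges the two ideals
$$ \mathfrak p=(z,w),\qquad \mathfrak q=(\chi,\overline w)=(\chi,w). $$

\medskip
\noindent
{\bf Step 2. Differential equations.}
For $j\ge1$ let $I_j$ be the space of homogeneous polynomials $R(\xi)$ of degree $j$ such that
$R(L)f(x_0)\in E_{j-1}(t_0,x_0)$. Its codimension is $\dim E_j-\dim E_{j-1}$. Hence
$I=\bigoplus_{j\ge1}I_j$ has codimension $s$ in $\C[\xi]$. The next lemma is the only place where we use
that $T$ is tangent to an actual family, apart from \eqref{linear}.

\begin{lem}\label{operator}
Let $R\in I_j$. Near $x_0$ there is an operator $\Lambda=\sum_{|\gamma|\le j}c_\gamma L^\gamma$ with
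real-analytic coefficients such that $\sum_{|\gamma|=j}c_\gamma(x_0)\xi^\gamma=R$ and
\begin{equation}\label{pde}
 \Lambda f=0,\qquad \Lambda h(x)\in E_j(t_0,x)\ \text{ for all } h\in T .
\end{equation}
\end{lem}

\begin{proof}
By the definition of $I_j$, the vectors $L^\gamma F$ with $|\gamma|\le j$ satisfy a linear relation at
$(t_0,x_0)$ whose top part is $R$. These vectors have constant rank near $(t_0,x_0)$. The relation
therefore extends to an identity
$$ \sum_{|\gamma|\le j}c_\gamma(t,x)\,L^\gamma F(t,x)=0 $$
with real-analytic coefficients. Setting $t=t_0$ defines $\Lambda$ and gives $\Lambda f=0$. Differentiating
in $t$ gives $\Lambda h=-\sum\dot c_\gamma L^\gamma f$, which lies in $E_j$.
\end{proof}

Applying $L_i$ to $\Lambda f=0$ shows that $\xi_iR\in I_{j+1}$. Thus $I$ is a homogeneous ideal. A linear
change of $z$ keeps the coordinates normal, and it acts on $I$ by a linear change of $\xi$. We may
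therefore assume that \eqref{borel} holds.

Let $g(\chi)$ be the restriction of $\overline f$ to $z=w=0$. The Taylor coefficients of $g$ of order at most
$j$ span the conjugate of $E_j(t_0,x_0)$. Hence the components of $g$ span a space of dimension $s$. Let $G$
be the span of the lowest order homogeneous parts of the elements of this space. Then $\dim G=s$. We have now
chosen $I$ and $G$, and we use the spaces $\cA_{k,l}$ and $\cB_{k,l}$ that they define.

\medskip
\noindent
{\bf Step 3. Leading parts.}
Call the two entries of the bidegree the {\it $z$-weight} and the {\it $\chi$-weight}. Thus $\mathfrak p^k$
consists of the series whose terms have $z$-weight at least $k$. Likewise $\mathfrak q^l$ consists of those
whose terms have $\chi$-weight at least $l$. For a nonzero series $u$, let $u'$ be its part of lowest
$z$-weight. Let $\widehat u$ be the part of $u'$ of lowest $\chi$-weight.

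Let $R\in I_j$, and let $\Lambda$ be as in Lemma \ref{operator}. By \eqref{Lj},
\begin{equation}\label{expand}
\begin{aligned}
 \Lambda&=\Lambda'+(\text{terms of $z$-weight greater than $-j$}),\\
 \Lambda'&=R(X)+(\text{terms of positive $\chi$-weight}),
\end{aligned}
\end{equation}
where
$$ \Lambda'=\sum_{|\gamma|=j}c_\gamma(0,0,\chi)\big(\partial_z+A(0,0,\chi)\partial_w\big)^\gamma . $$
Here $\Lambda'$ has $z$-weight $-j$, and $R(X)$ has $\chi$-weight $0$. Note that $\Lambda'$ commutes with
multiplication by functions of $\chi$.

Let $K$ be the orthogonal complement of $E(t_0,x_0)$ in $\C^N$. For nonzero $h\in T$, the leading part $h'$ is a
homogeneous polynomial mapping in $(z,w)$. We have $h'\cdot g=0$ exactly when $h'$ takes its values in $K$.

\begin{lem}\label{leading}
Let $h\in T$ vanish to order exactly $k$ at $x_0$, and put $\phi=h\cdot\overline f$.

1. If $h'\cdot g\ne0$, then $\phi'=h'\cdot g$, and $\widehat\phi\in\cA_{k,l}$ for some $l\ge k$.

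2. If $h'\cdot g=0$, then $\widehat h\in K\otimes\cB_{k,l}$ for some $l$.
\end{lem}

\begin{proof}
Suppose first that $h'\cdot g\neq 0$. It is the part of $\phi$ of $z$-weight $k$, and $\phi\in\mathfrak p^k$. Hence
$\phi'=h'\cdot g$. Let $(k,l)$ be the bidegree of $\widehat\phi$. By \eqref{linear} we have
$\phi=-\overline\phi\in\mathfrak q^k$, and so $l\ge k$.

The coefficient of $z^aw^c$ in $\phi'$ is a linear combination of the components of $g$. The corresponding
coefficient in $\widehat\phi$ is either zero or the lowest order part of that combination. Thus (A) holds.

Let $R\in I_j$, and take $\Lambda$ as above. The $L_i$ annihilate $\overline h$. By \eqref{linear} and \eqref{pde},
$$ \Lambda\phi=-\Lambda(f\cdot\overline h)=-(\Lambda f)\cdot\overline h=0 . $$
Taking leading parts and using \eqref{expand} gives $R(X)\widehat\phi=0$. Thus (B) holds.

Now let $|\alpha|>j$. The conjugates of the vectors $\partial_\chi^\beta\overline f$ with $|\beta|\le j$ span the
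bundle $E_j$. Project the conjugate of $\partial_\chi^\alpha\overline f$ orthogonally onto $E_j$. We obtain
real-analytic functions $b_\beta$ such that
$$ v\cdot\partial_\chi^\alpha\overline f=\sum_{|\beta|\le j}b_\beta\;v\cdot\partial_\chi^\beta\overline f
 \qquad\text{for all } v\in E_j . $$
By \eqref{pde} we may put $v=\Lambda h$. Take the part of $z$-weight $k-j$. Since
$$ (\Lambda'h')\cdot\partial_\chi^\beta g=\Lambda'\big(h'\cdot\partial_\chi^\beta g\big)=\Lambda'\partial_\chi^\beta\phi' $$
for every $\beta$, we get
\begin{equation}\label{key}
 \Lambda'\partial_\chi^\alpha\phi'=\sum_{|\beta|\le j}b_\beta(0,0,\chi)\,\Lambda'\partial_\chi^\beta\phi' .
\end{equation}
Every term on the right of \eqref{key} has $\chi$-weight at least $l-j$, which exceeds $l-|\alpha|$. The part of
$\chi$-weight $l-|\alpha|$ on the left is $R(X)\partial_\chi^\alpha\widehat\phi$. It must therefore vanish. Thus (C)
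holds, and the first statement is proved.

Suppose next that $h'\cdot g=0$. Then $\widehat h$ takes its values in $K$ and does not depend on $\chi$. Let $\Pi(x)$
be the orthogonal projection onto $E(t_0,x)^\perp$. It is real-analytic in $x$. By \eqref{pde} we have
$\Pi\Lambda h=0$. Taking leading parts gives $\Pi(x_0)R(X)\widehat h=0$. But $R(X)\widehat h$ takes its values in $K$,
where $\Pi(x_0)$ is the identity. Hence $R(X)\widehat h=0$ for all $R\in I$.
\end{proof}

\medskip
\noindent
{\bf Step 4. The count.}
Filter $T$ by the order of vanishing at $x_0$. The $k$-th quotient is the real vector space $T_k$ consisting of $0$ and
of the leading parts $h'$ of degree $k$. Thus $D=\sum_k\dim_\R T_k$.

Filter $T_k$ by the lowest $\chi$-weight in $h'\cdot g$. By Lemma \ref{leading}, the successive quotients embed in the
spaces $\cA_{k,l}$ with $l\ge k$. What remains is the subspace on which $h'\cdot g=0$. Filter it by the lowest power of
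$w$ in $h'$. By Lemma \ref{leading} again, the successive quotients embed in the spaces $K\otimes\cB_{k,l}$. All these
embeddings are linear over $\R$, and $\dim K=N-s$. Therefore
\begin{equation}\label{total}
 D\le2\sum_{l\ge k}\dim\cA_{k,l}+2(N-s)\sum_{k,l}\dim\cB_{k,l}.
\end{equation}
By \eqref{sums}, Lemma \ref{sigma}, and the inequality $s\le N$,
$$ D\le4s\sigma+2(N-s)\sigma\le4N\big(N+N^{1+1/m}\big)\le8N^{2+1/m}. $$
Theorem \ref{upper} is proved. \qed

\medskip
\noindent
{\bf Remark}. Definiteness of the form on the target entered through the orthogonal projections in Lemma \ref{leading}.
It cannot be dropped. If $f$ maps $M$ to a sphere, then $(f,u,u)$ maps $M$ to the hyperquadric
$\|Z\|^2+|Z'|^2-|Z''|^2=1$ for every holomorphic function $u$.

\medskip
\noindent
{\bf Remark}. The proof also bounds the order of vanishing. For $a\in\Sigma$ we have $|a|+\delta(a)\le s-1$. By Lemma
\ref{principal}, the spaces in \eqref{total} are zero unless $k\le2s-1$. Hence $T_k=0$ for $k\ge2N$. It follows that the
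members of the family near $t_0$ are distinguished by their jets of order $2N-1$ at $x_0$.

\medskip

We can now state what we have learned about spheres.

\begin{cor}\label{all}
Let $N\ge n\ge2$.

1) The dimension of $P(n,N)$ lies between $\frac1{30}N^{2+1/(n-1)}$ and $8N^{2+1/(n-1)}$.

2) The same bounds hold for the set of polynomial mappings in $P(n,N)$.

3) Suppose that a semialgebraic subset of $P(n,N)$ contains exactly one mapping from each spherical equivalence class.
Then its dimension lies between
$$ \tfrac1{30}N^{2+1/(n-1)}-2N^2-4N\quad\text{and}\quad 8N^{2+1/(n-1)} . $$
Thus, for fixed $n$, the number of moduli has order $N^{2+1/(n-1)}$ as $N$ tends to infinity.
\end{cor}

\begin{proof}
The upper bounds follow from Lemma \ref{family} and Theorem \ref{upper}. The lower bounds in 1) and 2) follow from
Corollary \ref{lowercor}. For 3), the product of the two automorphism groups has dimension
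$n^2+2n+N^2+2N\le2N^2+4N$. The set $P(n,N)$ is the image of the product of this group with the given subset under a
semialgebraic mapping. Such a mapping does not increase dimension.
\end{proof}

\section{Domain Dimension Two}

When $n=2$ we can count more carefully. The upper bound below is attained when $N=2$, where it is the dimension of the
automorphism group of the ball.

\begin{thm}\label{two}
Let $M$ be a connected, real-analytic, strongly pseudoconvex hypersurface in $\C^2$. Every family of CR mappings from $M$ to
$S^{2N-1}$ has at most $N^3$ parameters. For $N\ge2$,
$$ \frac4{27}N^3\le\dim P(2,N)\le N^3 . $$
\end{thm}

\begin{proof}
We keep the notation of Section 5, with $m=1$. Here $\Sigma=\{0,\dots,s-1\}$, so $\delta(a)=s-1-a$ and $\sigma=s(s+1)/2$. The
dimensions of the $E_j$ increase by one until they reach $s$. Hence $G$ consists of the polynomials of degree less than $s$.

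Let $z^a\chi^bw^c$ be the principal monomial of an element of $\cA_{k,l}$. Lemma \ref{principal} gives $c_0\le s-1-a$, and (A)
gives $b+c-c_0\le s-1$. Therefore
\begin{equation}\label{range}
 0\le a,b\le s-1,\qquad 0\le c\le2s-2-a-b,\qquad l-k=b-a .
\end{equation}

Next we remove the factor $2$ from the terms of \eqref{total} with $l=k$. Let $h_1,h_2\in T$ vanish to order at least $k$, and put
$\phi_j=h_j\cdot\overline f$. Both $\phi_j$ lie in $\mathfrak p^k\cap\mathfrak q^k$. An element of this intersection has no part of
bidegree $(k,k)$ exactly when it lies in
$$ J=(\mathfrak p^{k+1}\cap\mathfrak q^k)+(\mathfrak p^k\cap\mathfrak q^{k+1}). $$
The ideal $J$ is invariant under conjugation. If $\phi_2-i\phi_1\in J$, then its conjugate $-\phi_2-i\phi_1$ lies in $J$, and hence so
does $\phi_1$. Thus the real subspace of $\cA_{k,k}$ that arises in Step 4 contains no complex line. Its real dimension is at most
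$\dim_\C\cA_{k,k}$.

In \eqref{range} we therefore count the pairs with $a<b$ twice and those with $a=b$ once. We obtain
\begin{align*}
 D&\le\sum_{a,b=0}^{s-1}(2s-1-a-b)+2(N-s)\sigma\\
  &=s^3+(N-s)s(s+1)=(N-1)s^2+Ns\le N^3 .
\end{align*}
By Lemma \ref{family} this bound applies to $\dim P(2,N)$.

For the lower bound, apply Theorem \ref{lower} with $s=d+1$. Then \eqref{count} equals $(N-s)s^2+Ns$. Take $s=\frac23N+\eta$, where
$0\le\eta<1$ is chosen to make $s$ an integer. Then $2\le s\le N$, and
$$ (N-s)s^2+Ns=\frac4{27}N^3-N\eta^2-\eta^3+Ns\ge\frac4{27}N^3 . \qedhere$$
\end{proof}

We do not know whether $\dim P(n,N)/N^{2+1/(n-1)}$ has a limit as $N$ tends to infinity. If the families of Theorem \ref{lower} are
asymptotically the largest, then the limit exists, and for $n=2$ it equals $\frac4{27}$.

\end{document}
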